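# Classical Information Capacity and Strong Converse for the Multi-Mode Bosonic Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract** — We find the classical capacity region of the multi-mode Bosonic broadcast channel with any number of receivers and with mode-dependent loss, gain and thermal noise, provided the receivers can be ranked by degradation in each mode. The ranking may vary between modes, so the channel as a whole need not be degraded. Coherent states achieve the region. We also prove an exponential strong converse for every Gaussian broadcast channel under a peak energy constraint. Under a mean energy constraint, it yields the exact asymptotic success probability at all rates outside the capacity region.

## I. Introduction

Coherent states achieve the single-user capacity of the lossy Bosonic channel [1], and of its noisy and amplifying counterparts [2]. Guha and Shapiro [3] extended this line of work to a beam splitter whose two outputs go to different receivers. They derived its capacity region subject to a multi-mode minimum output entropy conjecture. Conditional results for extra loss, thermal noise and more receivers followed [4], [5]. Later work gave outer bounds [6], proved the one-mode conjecture [7], and solved the broadcast channel formed by an amplifier's signal and idler [8]. In 2026, OpenAI's proof of the entropy photon-number inequality (EPnI) [9] made the single-mode, two-receiver, pure-loss region unconditional.

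We address two questions that this leaves open. The first concerns several modes. It was suggested in [3] that their capacities can be added under a shared power budget. A proof must exclude any gain from entangling modes with different transmissivities, and the entropy bound of [9] covers only identical attenuators. Moreover, the channel is not degraded once different modes favor different receivers. We settle the question by combining a relative-entropy inequality of Gao and Adesso [10] with a Bosonic version of classical channel enhancement [11]. The answer has the marginal-utility form known for classical parallel channels [12].

The second question is what happens outside the capacity region. Strong converses are known for single-user, single-mode phase-insensitive channels [13], for finite-dimensional classical-quantum degraded broadcast channels [14], and for finite-dimensional single-user channels [15], [16]. None of these covers the channel of [3]. We prove one for all Gaussian broadcast channels, including those whose capacity regions are unknown.

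Sec. II defines the codes and constraints. Sec. III derives the capacity regions, Sec. IV proves the strong converse, and Sec. V discusses consequences. The Appendix collects the entropy inequalities we use.

## II. Gaussian Broadcast Channel

In each channel use Alice controls $m$ modes with energy $\hat H=\sum_s c_s\hat a_s^\dagger\hat a_s$, where $c_s>0$. Taking $c_s=1$ gives the photon number. A *Gaussian broadcast channel* is a Gaussian channel from these modes to receivers $B_1,\dots,B_K$, each holding finitely many modes. It has an isometric extension $V|\psi\rangle=U(|\psi\rangle\otimes|0\rangle_F)$, where $F$ consists of $d<\infty$ vacuum modes and $U$ is a Gaussian unitary onto the receivers and an environment [17]. We keep the symbols $\hat H,U,V$ for $n$ uses. Logarithms are natural, and $g(x)=(1+x)\log(1+x)-x\log x$.

The messages $W_k\in\{1,\dots,M_k\}$ are independent and uniform. A code assigns to each tuple $\mathbf w$ a state $\hat\rho_{\mathbf w}$ of the $nm$ input modes, which may be arbitrarily entangled. Receiver $k$ measures a POVM $\{\Lambda_{k,w}\}$. The probability that all receivers are correct is
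$$
p=\mathbb E_{\mathbf w}\operatorname{Tr}\big(V\hat\rho_{\mathbf w}V^\dagger\Lambda_{\mathbf w}\big),\qquad \Lambda_{\mathbf w}=\Lambda_{1,w_1}\otimes\cdots\otimes\Lambda_{K,w_K}\otimes I. \tag{1}
$$
For $E>0$, the code has *mean energy* $E$ if $\mathbb E_{\mathbf w}\operatorname{Tr}\hat\rho_{\mathbf w}\hat H\le nE$. It has *peak energy* $E$ if every codeword is supported on the subspace $\hat H\le nE$.

A code sequence has rates $\mathbf R$ if $\liminf n^{-1}\log M_k\ge R_k$ for all $k$. The capacity region $\mathcal C(E)$ consists of the rates of sequences with mean energy $E$ and $p\to1$. It is closed and convex, and padding codes with vacuum inputs gives
$$
\theta\,\mathcal C(E)\subseteq\mathcal C(\theta E),\qquad 0<\theta\le1. \tag{2}
$$
By Fano's inequality, Holevo's bound and the independence of the messages, every code satisfies
$$
p\log M_k-\log2\le I(W_k;B_k^n\,|\,W_{k+1},\dots,W_K). \tag{3}
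$$
All entropies below are finite, because the energy is finite. At fixed $n$, entropy is also continuous on sets of bounded energy [18].

## III. Multi-Mode Bosonic Broadcast Channel

Suppose that the channel to receiver $k$ is $\bigotimes_s\Phi_{ks}$, where $\Phi_{ks}$ is the phase-insensitive Gaussian channel
$$
\hat b_{ks}=\sqrt{\tau_{ks}}\,\hat a_s+\hat e_{ks},\qquad\langle\hat e_{ks}^\dagger\hat e_{ks}\rangle=\nu_{ks}\ge\max(0,\tau_{ks}-1). \tag{4}
$$
It is convenient to describe a one-mode channel with $\tau>0$ by
$$
\alpha=\nu/\tau,\qquad\beta=(\nu+1)/\tau. \tag{5}
$$
The physical channels then form the convex set $\alpha\ge0$, $\beta\ge1$, $\beta>\alpha$.

Write $\Phi_1\succeq\Phi_2$ if $\alpha_1\le\alpha_2$ and $\beta_1\le\beta_2$. In that case $\Phi_2$ is $\Phi_1$ followed by the channel with gain $\tau_2/\tau_1$ and noise $\tau_2(\alpha_2-\alpha_1)$. This degrading channel is physical, since its noise exceeds its gain minus one by $\tau_2(\beta_2-\beta_1)$. Channels with $\tau=0$ rank below all others.

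We assume that in each mode $s$ the receivers can be ranked from best to worst by $\succeq$, with ties broken arbitrarily. This always holds for pure loss. It also holds for thermal loss when the background temperature depends only on the mode, for additive noise, and for quantum-limited amplifiers.

**Theorem 1** — Under this assumption, $\mathcal C(E)$ is the convex hull of the rate vectors satisfying
$$
0\le R_k\le\sum_s\Big[g\big(\tau_{ks}(N_{ks}+P_{ks})+\nu_{ks}\big)-g\big(\tau_{ks}N_{ks}+\nu_{ks}\big)\Big] \tag{6}
$$
for some $P_{ks}\ge0$ with $\sum_{k,s}c_sP_{ks}\le E$. Here $N_{ks}$ is the sum of $P_{js}$ over the receivers $j$ ranked above $k$ in mode $s$. In terms of the marginal rates
$$
u(x)=\frac{d}{dx}\,g(\tau x+\nu)=\int_0^1\frac{dy}{x+(1-y)\alpha+y\beta}, \tag{7}
$$
with $u=0$ when $\tau=0$, the boundary is given for all weights $\mu_k>0$ by
$$
\max_{\mathbf R\in\mathcal C(E)}\sum_k\mu_kR_k=\min_{\lambda>0}\Big\{\lambda E+\sum_s\int_0^\infty\Big[\max_k\mu_ku_{ks}(x)-\lambda c_s\Big]^+dx\Big\}. \tag{8}
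$$
(We exclude the trivial channel whose gains all vanish.)

**Proof** — *Achievability.* We use superposition coding, as in [3], separately in each mode. Fix a mode and number the receivers from best to worst. Draw independent codebooks, the $j$th having i.i.d. circular Gaussian entries of variance $P_j$. Alice sends the coherent state whose amplitude is the sum of the selected words.

Receiver $k$ decodes layers $K,K-1,\dots,k$ in turn, removing each by a displacement. Its measurement for layer $j$ depends only on codebook $j$. Averaged over the codebooks of layers $1,\dots,j-1$, it therefore faces a memoryless channel whose outputs are displaced thermal states with noise $\tau_kN_j+\nu_k$. By the random-coding theorem [19], its expected error vanishes if layer $j$ has rate below $\int_{N_j}^{N_j+P_j}u_k\,dx$. Eq. (7) gives $u_k\ge u_j$ for $j\ge k$, so every rate below $\int_{N_j}^{N_j+P_j}u_j\,dx$ is allowed. The gentle measurement lemma [20] lets the finitely many decodings be performed in sequence with vanishing total error.

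If $\sum c_sP_{ks}<E$, the ensemble-average input has vanishing weight outside $\hat H\le nE$, by the law of large numbers. Projecting the codewords onto that subspace and normalizing them changes the expected error by $o(1)$. Some realization is thus a good code of peak energy $E$. Closure and time sharing give the convex hull of (6).

*The best superposition code.* Since $u'=-1/[(x+\alpha)(x+\beta)]$, we have
$$
-\frac{u'(x)}{u(x)}=\int_0^1(x+\alpha)^{-y}(x+\beta)^{y-1}dy. \tag{9}
$$
The right side decreases in $\alpha$ and in $\beta$. Hence $u_2/u_1$ is nondecreasing in $x$ whenever $\Phi_1\succeq\Phi_2$.

It follows that, as $x$ grows, the lowest-ranked maximizer of $\mu_ku_{ks}(x)$ can only move down the ranking of mode $s$. Let $P_{ks}$ be the length of the interval on which this maximizer is $k$ and the maximum exceeds $\lambda c_s$. The total energy of this allocation varies continuously from $\infty$ to $0$ with $\lambda$, so it equals $E$ for some $\lambda$. For that $\lambda$, the weighted sum of the rates (6) equals the expression in braces in (8).

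*Converse.* Renumber the receivers so that $\mu_1\le\dots\le\mu_K$. We will show, for every $\lambda>0$ and every code of mean energy $E$, that
$$
\frac1n\sum_k\mu_kI(W_k;B_k^n|W_{k+1},\dots,W_K)\le\lambda E+\sum_s\int_0^\infty\Big[\max_k\mu_ku_{ks}-\lambda c_s\Big]^+dx. \tag{10}
$$
With (3), this proves (8). The convex hull of (6) is compact and is closed under lowering rates, so it is determined by these weighted sums, and the theorem follows.

We may assume that all $\tau_{ks}>0$. Otherwise, replace each zero-gain channel by $(\alpha,\beta)=(y,y+1)$, with $y$ so large that it ranks last and $\mu_K/y<\lambda c_s$. This cannot decrease the left side of (10), and it leaves the right side unchanged. We may also assume that all $\alpha_{ks}>0$. Adding $\epsilon$ to every $\alpha$ and $\beta$ preserves the rankings and cannot increase the right side, while for a fixed code the left side is continuous as $\epsilon\to0$.

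We now enhance the channels to a degraded chain, one mode at a time, suppressing the index $s$. First replace $\Phi_k$ by the best of $\Phi_k,\dots,\Phi_K$. This leaves $\max_k\mu_ku_k$ unchanged, because $\mu_ku_j\le\mu_ju_j$ for $j\ge k$. We then have $\Phi_1\succeq\dots\succeq\Phi_K$.

Put $q_k=\mu_ku_k$ for $k\le K$, $q_{K+1}=\lambda c$, and $q=\max_{k\le K+1}q_k$. For $j<k$, the ratio $q_k/q_j$ is nondecreasing. The largest index attaining $q(x)$ is therefore nondecreasing in $x$, and it is $K+1$ for large $x$. Hence there are thresholds $0=x_0\le x_1\le\dots\le x_K$ such that $q=q_k$ on $[x_{k-1},x_k]$ whenever $x_{k-1}<x_k$, and $q=\lambda c$ on $[x_K,\infty)$.

Starting from the identity channel $\tilde\Phi_0$, which has $(\alpha,\beta)=(0,1)$, we construct channels $\tilde\Phi_k$ with $\tilde\alpha_k>0$ such that
$$
\tilde\Phi_{k-1}\succeq\tilde\Phi_k\succeq\Phi_k,\qquad\mu_k\tilde u_k=q\ \text{ on }[x_{k-1},x_k]. \tag{11}
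$$
Note that $\tilde\Phi_{k-1}\succeq\Phi_k$ at each step. If $x_{k-1}<x_k$, take $\tilde\Phi_k=\Phi_k$. If $x_{k-1}=x_k=x$, move along the segment from $\Phi_k$ to $\tilde\Phi_{k-1}$ in the $(\alpha,\beta)$ plane. At its start, $\mu_ku(x)\le q(x)$. At its end, for $k\ge2$,
$$\mu_k\tilde u_{k-1}(x)\ge\mu_{k-1}\tilde u_{k-1}(x)=q(x).$$
For $k=1$ we have $x=0$, and $u(0)$ diverges at the end of the segment. In both cases some point of the segment has $\mu_ku(x)=q(x)$ and $\alpha>0$. We take it as $\tilde\Phi_k$.

Restore the mode index and put $G_{ks}(x)=g(\tilde\tau_{ks}x+\tilde\nu_{ks})$. Let $S_k^j$ be the output entropy of $\bigotimes_s\tilde\Phi_{ks}^{\otimes n}$ conditioned on $W_j,\dots,W_K$, with no conditioning when $j=K+1$. By data processing, $n$ times the left side of (10) is at most
$$
\sum_k\mu_k(S_k^{k+1}-S_k^k)=\mu_KS_K^{K+1}+\sum_{k<K}\big(\mu_kS_k^{k+1}-\mu_{k+1}S_{k+1}^{k+1}\big)-\mu_1S_1^1. \tag{12}
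$$

We bound the three parts in turn. By (11), $\mu_K\tilde u_{Ks}(x_{Ks})=\lambda c_s$. Non-negativity of the relative entropy (26), taken with respect to the output for thermal inputs of photon numbers $x_{Ks}$, gives
$$
\mu_KS_K^{K+1}\le n\lambda E+n\sum_s\big[\mu_KG_{Ks}(x_{Ks})-\lambda c_sx_{Ks}\big]. \tag{13}
$$

For $k<K$, apply Inequality 3 of the Appendix to the degrading channel from enhanced receiver $k$ to enhanced receiver $k+1$. Take $\theta=\mu_k/\mu_{k+1}$, and take $\Gamma$ diagonal with entries $\tilde\tau_{ks}x_{ks}+\tilde\nu_{ks}>0$. The matrix $\Delta$ is then diagonal, with entries
$$\big[\theta\,\tilde u_{ks}(x_{ks})-\tilde u_{k+1,s}(x_{ks})\big]/\tilde\tau_{ks}.$$
By (11), these vanish in all modes at once, which was the purpose of the enhancement. Averaging (27) over $W_{k+1},\dots,W_K$ gives
$$
\mu_kS_k^{k+1}-\mu_{k+1}S_{k+1}^{k+1}\le n\sum_s\big[\mu_kG_{ks}(x_{ks})-\mu_{k+1}G_{k+1,s}(x_{ks})\big]. \tag{14}
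$$

Finally, Inequality 1 gives
$$
S_1^1\ge n\sum_sG_{1s}(0). \tag{15}
$$
Substituting (13)–(15) into (12) and dividing by $n$, we obtain the bound
$$\lambda E+\sum_s\sum_k\int_{x_{k-1,s}}^{x_{ks}}(\mu_k\tilde u_{ks}-\lambda c_s)\,dx .$$
By (11), this is the right side of (10). ∎

The method also handles some channels that do not split into parallel modes. Let Bob and Charlie receive $X_B\hat{\mathbf a}$ and $X_C\hat{\mathbf a}$, respectively, plus vacuum noise, and let $c_s=1$.

**Theorem 2** — Suppose $X_B^\dagger X_B\ge X_C^\dagger X_C$. These matrices need not commute. Then $\mathcal C(E)$ is the convex hull of the non-negative rate pairs satisfying
$$
\begin{aligned}R_B&\le\operatorname{Tr}g(X_BP_BX_B^\dagger),\\ R_C&\le\operatorname{Tr}g\big(X_C(P_B+P_C)X_C^\dagger\big)-\operatorname{Tr}g(X_CP_BX_C^\dagger)\end{aligned} \tag{16}
$$
for some matrices $P_B,P_C\ge0$ with $\operatorname{Tr}(P_B+P_C)\le E$.

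**Proof** — We have $X_C=YX_B$ for a contraction $Y$, so Charlie's channel is a degraded version of Bob's. The preceding code, with layers of covariance $P_B$ and $P_C$, achieves (16).

For the converse, discard the input modes in $\ker X_B$ and those of Bob's modes that are always in vacuum. Then $X_B$ is invertible. Add $\epsilon>0$ noise photons to each of Charlie's modes, and put
$$s_B(P)=\operatorname{Tr}g(X_BPX_B^\dagger),\qquad s_C(P)=\operatorname{Tr}g(X_CPX_C^\dagger+\epsilon I).$$
For $\mu>0$, let $(P_B,P_C)$ maximize
$$J_\epsilon=\mu s_B(P_B)+s_C(P_B+P_C)-s_C(P_B)$$
over the allowed compact set. Then $P_B>0$. Otherwise a step of size $y$ toward a feasible pair with $P_B>0$ would gain order $y\log(1/y)$ and lose only $O(y)$.

The Karush–Kuhn–Tucker conditions therefore give $\lambda\ge0$ such that
$$
\Delta:=\lambda I-\nabla s_C(P_B+P_C)=\mu\nabla s_B(P_B)-\nabla s_C(P_B)\ge0, \tag{17}
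$$
with $\operatorname{Tr}\Delta P_C=0$ and $\lambda\operatorname{Tr}(P_B+P_C)=\lambda E$. Since $X_B$ is invertible, (17) is the hypothesis of Inequality 3 for the degrading channel, with $\theta=\mu$.

Let $\bar\Gamma$ be the input correlation matrix averaged over messages and channel uses. Eqs. (27) and (26) give
$$
\begin{aligned}\mu S(B^n|W_C)-S(C^n|W_C)&\le n\big[\mu s_B(P_B)-s_C(P_B)+\operatorname{Tr}\Delta(\bar\Gamma-P_B)\big],\\ S(C^n)&\le n\big[s_C(P_B+P_C)+\operatorname{Tr}(\lambda I-\Delta)(\bar\Gamma-P_B-P_C)\big].\end{aligned}
$$
The two trace terms sum to $\lambda(\operatorname{Tr}\bar\Gamma-E)\le0$. Using $I(W_B;B^n|W_C)\le S(B^n|W_C)$, we find
$$\mu I(W_B;B^n|W_C)+I(W_C;C^n)\le n\max J_\epsilon\le n\max J_0 .$$
The last step holds because added noise cannot increase Charlie's Holevo information. Letting $\epsilon\to0$ for the fixed code and using (3) completes the proof. ∎

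## IV. Strong Converse for the Gaussian Broadcast Channel

We return to the general channel of Sec. II. No ranking or phase insensitivity is assumed, and the Appendix is not used.

**Theorem 3** — If $\mathbf R\notin\mathcal C(E)$, there is a $\delta>0$ such that every code sequence with rates $\mathbf R$ and peak energy $E$ has $p<e^{-n\delta}$ for all large $n$. One may take any $\delta\in(0,1)$ for which the vector with entries
$$
\frac{E}{E+2\delta^{1/3}}\big[R_k-A\delta^{1/3}\big]^+,\qquad A=2d+\sum_sc_s+\pi E+8, \tag{18}
$$
lies outside $\mathcal C(E)$.

**Theorem 4** — Let $E_{\min}(\mathbf R)=\inf\{E':\mathbf R\in\mathcal C(E')\}$. Over code sequences with rates $\mathbf R$ and mean energy $E$,
$$
\sup\,\liminf_n p=\sup\,\limsup_n p=\min\{1,\ E/E_{\min}(\mathbf R)\}. \tag{19}
$$
Thus the capacity region with tolerated error probability $\varepsilon<1$ is exactly $\mathcal C\big(E/(1-\varepsilon)\big)$.

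We prove Theorem 3 by converting an unreliable code into a reliable one of slightly lower rates. The idea of doing so by approximating the projector $VV^\dagger$ comes from the finite-dimensional work of Beigi and Tomamichel [16]. Smoothing a decoder with noise is in the spirit of [21]. Here we reach $VV^\dagger$ by analytic continuation from mixtures of displacements. These factor among the receivers and require no dimension bound.

**Proof of Theorem 3** — Such a $\delta$ exists because $\mathcal C(E)$ is closed. Suppose that $p\ge e^{-n\delta}$ for infinitely many $n$. We will show that (18) lies in $\mathcal C(E)$. Set
$$
h=\delta^{1/3},\quad t=h^2,\quad\omega=\tfrac2\pi\arcsin h,\quad\kappa=2dh+t\sum_sc_s,\quad\ell=\kappa+\frac{3\delta+2tE}{\omega}.
$$
Since $\omega\ge2h/\pi$ and $h<1$, we have $\ell+3\delta\le Ah$.

Replacing each codeword by its best eigenvector, we may assume that the codewords are pure states $\psi_{\mathbf w}$. Define
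$$\phi_{\mathbf w}=e^{-t\hat H}V^\dagger\Lambda_{\mathbf w}V\psi_{\mathbf w}.$$

*Smoothing the decoders.* For one mode with displacement operators $D(\xi)$, and for $0<v<1$,
$$
\Big(\frac{1-v}{1+v}\Big)^{\hat a^\dagger\hat a}=(1+v)\int\frac{d^2\xi}{2\pi v}\,e^{-|\xi|^2/2v}D(\xi). \tag{20}
$$
Indeed, both sides have expectation $\exp[-2v|\gamma|^2/(1+v)]$ in every coherent state $|\gamma\rangle$.

Let $\hat N_F$ be the total photon number of the $nd$ ancillas. For a unit vector $\chi$ of the receivers and environment, put
$$
f(v)=\Big\langle\chi\Big|\,U\Big[e^{-t\hat H}\otimes\Big(\frac{1-v}{1+v}\Big)^{\hat N_F}\Big]U^\dagger\Lambda_{\mathbf w}V\psi_{\mathbf w}\Big\rangle .
$$
On $\operatorname{Re}v>0$, this function is holomorphic and $|f|\le1$. At $v=1$ the ancilla factor is the vacuum projector, so $f(1)=\langle\chi|V\phi_{\mathbf w}\rangle$.

For real $0<v\le h$, apply (20) to each ancilla, and to each input mode with parameter $\tanh(tc_s/2)\le tc_s/2$. The bracket becomes an average of displacements, multiplied by a constant no larger than $e^{n\kappa/2}$. Conjugation by $U$ turns each displacement into a product $D$ of displacements $D_k$ of the receivers and one of the environment, up to a phase. Since $\Lambda_{\mathbf w}^2\le\Lambda_{k,w_k}\otimes I$,
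$$|\langle\chi|D\Lambda_{\mathbf w}V\psi_{\mathbf w}\rangle|^2\le\langle\chi|D_k\Lambda_{k,w_k}D_k^\dagger|\chi\rangle .$$
Let $Q_{k,w}(v)$ be the average of $D_k\Lambda_{k,w}D_k^\dagger$. The Cauchy–Schwarz inequality then gives, for every $k$,
$$
|f(v)|^2\le e^{n\kappa}\langle\chi|Q_{k,w_k}(v)|\chi\rangle,\qquad0<v\le h. \tag{21}
$$
The displacement distribution does not depend on the messages, so $\{Q_{k,w}(v)\}_w$ is a POVM.

The function $\zeta\mapsto f(\sqrt{\zeta^2+h^2})$ is holomorphic and bounded by $1$ on $\operatorname{Re}\zeta>0$. Its boundary value at $\zeta=iy$, for $|y|<h$, is $f(\sqrt{h^2-y^2})$. Its log-modulus at $\zeta_0=\sqrt{1-h^2}$ is at most the Poisson integral of its boundary log-modulus. Dropping the non-positive contribution from $|y|\ge h$ gives
$$
\log|f(1)|^2\le\int_{-h}^h\log\big|f(\sqrt{h^2-y^2})\big|^2\,\frac{\zeta_0\,dy}{\pi(\zeta_0^2+y^2)} .
$$
The measure on the right has total mass $\omega$. Let $Q_{k,w}$ be the normalized average of $Q_{k,w}(\sqrt{h^2-y^2})$ under it. These operators again form a POVM. Concavity of the logarithm and (21) give
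$$
|\langle\chi|V\phi_{\mathbf w}\rangle|^2\le\big(e^{n\kappa}\langle\chi|Q_{k,w_k}|\chi\rangle\big)^\omega\qquad\text{for all unit }\chi. \tag{22}
$$

Let $\Pi_{k,w}$ be the spectral projector of $Q_{k,w}$ for the interval $[e^{-n\ell},1]$. Then
$$
\sum_w\Pi_{k,w}\le e^{n\ell}I. \tag{23}
$$
Taking $\chi$ proportional to $(I-\Pi_{k,w_k})V\phi_{\mathbf w}$ in (22) shows that this vector has squared norm at most $e^{n\omega(\kappa-\ell)}=e^{-n(3\delta+2tE)}$.

*New codewords.* Call $\mathbf w$ *good* if its success probability is at least $p/2$. At least a fraction $p/2$ of the tuples are good. For these, $\langle e^{t\hat H}\psi_{\mathbf w}|\phi_{\mathbf w}\rangle\ge p/2$, so the peak constraint gives $\|\phi_{\mathbf w}\|\ge\frac12e^{-n(\delta+tE)}$. The unit vector $\varphi_{\mathbf w}=\phi_{\mathbf w}/\|\phi_{\mathbf w}\|$ therefore satisfies
$$
\|(I-\Pi_{k,w_k})V\varphi_{\mathbf w}\|^2\le4e^{-n\delta}\qquad\text{for every }k. \tag{24}
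$$
Also $\|e^{t\hat H}\phi_{\mathbf w}\|\le1$, so Jensen's inequality gives $e^{2t\langle\hat H\rangle}\le\|\phi_{\mathbf w}\|^{-2}$ in the state $\varphi_{\mathbf w}$. Hence $\langle\hat H\rangle\le n(E+2h)$ for large $n$.

*A reliable code.* Put $M_k'=\max\{1,\lfloor M_ke^{-n(\ell+3\delta)}\rfloor\}$ and $T=\lceil e^{2n\delta}\rceil$. For each receiver $k$, new message $j\le M_k'$ and index $i\le T$, draw an old message $w_k(j,i)$ independently and uniformly.

For a new tuple $(j_1,\dots,j_K)$, *accept* index $i$ if $(w_k(j_k,i))_k$ is good and an independent fair coin shows heads. The coins are part of the random code. Alice sends $\varphi_{\mathbf w}$ for the first accepted tuple $\mathbf w$, or vacuum if there is none. Each index is accepted with probability between $p/4$ and $1/2$, so the latter event has probability at most $\exp(-e^{n\delta}/4)$.

Condition on the first accepted index and its tuple. Every other entry $w_k(j,i)$ is either still uniform or is conditioned on a rejection, an event of probability at least $1/2$. It thus takes each value with probability at most $2/M_k$. By (23), the expectation of its projector is at most $(2e^{n\ell}/M_k)I$.

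If $M_k'>1$, receiver $k$ applies the square-root measurement of the projectors $\{\Pi_{k,w_k(j,i)}\}_{j,i}$ and outputs $j$. The Hayashi–Nagaoka inequality [22] states that
$$I-(X+Z)^{-1/2}X(X+Z)^{-1/2}\le2(I-X)+4Z\qquad(0\le X\le I,\ Z\ge0).$$
With (24), it bounds the expected error of receiver $k$ by
$$8e^{-n\delta}+8M_k'Te^{n\ell}/M_k\le24e^{-n\delta}.$$
Some realization therefore has vanishing total error, and each of its codewords has $\langle\hat H\rangle\le n(E+2h)$.

These codes exist for infinitely many $n$, which suffices. Repeating one of them, with error $\varepsilon$ and independent uniform inputs, gives receiver $k$ a classical memoryless channel with mutual information at least $(1-\varepsilon)\log M_k'-\log2$. Independent random outer codes then work at all large lengths. So the rates $[R_k-Ah]^+$ lie in $\mathcal C(E+2h)$, and (2) puts (18) in $\mathcal C(E)$, a contradiction. ∎

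**Proof of Theorem 4** — For achievability, let $E'>\max\{E,E_{\min}\}$ and take reliable codes of rates $\mathbf R$ and mean energy $E'$. Keep the lowest-energy fraction $E/E'$ of the codewords, rounding down, and replace the rest by vacuum. The new codes have mean energy $E$ and $p\ge E/E'-o(1)$.

For the converse, let $E<E'<E_{\min}$, and let $\Pi$ project onto $\hat H\le nE'$. By Markov's inequality, the average codeword has weight at most $E/E'$ outside $\Pi$. Split $\hat\rho_{\mathbf w}^{1/2}=\Pi\hat\rho_{\mathbf w}^{1/2}+(I-\Pi)\hat\rho_{\mathbf w}^{1/2}$ in (1). The triangle inequality for the message-averaged Hilbert–Schmidt norm gives
$$\sqrt p\le\sqrt{p'}+\sqrt{E/E'},$$
where $p'$ is the success probability of the projected and normalized codewords (vacuum if the projection is zero). Theorem 3 gives $p'\to0$. Letting $E'$ approach its limit in each part proves (19). ∎

## V. Discussion and Conclusion

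For the beam splitter of [3], with $1/2<\eta<1$ and mean photon number $\bar N$, Theorem 1 returns the region established in [3], [9]. That region is already convex, by (9). Theorem 4 extends it to the optimal asymptotic success probability at every rate pair:
$$
p^*(R_B,R_C)=\min\left\{1,\ \frac{(1-\eta)\bar N}{g^{-1}\!\Big(R_C+g\big(\tfrac{1-\eta}{\eta}\,g^{-1}(R_B)\big)\Big)}\right\}. \tag{25}
$$
Wilde and Winter [13] observed, for one receiver, that sending vacuum for some messages trades error for rate. Theorem 4 shows that this strategy is optimal on every Gaussian broadcast channel, as it is on the classical single-user Gaussian channel [23].

For a single lossy mode, the extension to more receivers could also be obtained from the EPnI and the conditional converses of [4], [5]. What Theorem 1 adds is unequal modes, gain, and rankings that vary between modes. In particular, it solves every lossless passive network with vacuum ancillas whose outputs are divided between two receivers, under a photon-number constraint. There $X_B^\dagger X_B+X_C^\dagger X_C=I$, so singular-value decompositions reduce the network to parallel beam splitters. Their transmissivities may lie on both sides of $1/2$.

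The capacity region remains open when two receivers cannot be ranked within a mode, that is, when $\alpha_1>\alpha_2$ but $\beta_1<\beta_2$. It also remains open for general transfer matrices. Theorems 3 and 4 already apply to those channels. We do not expect the exponent given by (18) to be optimal.

## Appendix: Minimum Output Entropy Inequalities

Theorems 1 and 2 rest on the following two results from the literature.

**Inequality 1** (Giovannetti, Holevo and García-Patrón [2]) — For a finite tensor product of channels of the form (4), the vacuum input minimizes the output entropy. The minimum is the sum of $g(\nu)$ over the factors.

**Inequality 2** (Gao and Adesso [10, Proposition 2]) — Let $\Phi$ be a Gaussian unitary followed by a partial trace. Let $\hat\sigma\propto e^{-\hat H_{\rm in}}$ and $\Phi(\hat\sigma)\propto e^{-\hat H_{\rm out}}$ be faithful zero-mean Gaussian states. Suppose $\theta>0$ and the real coefficient matrix of the quadratic operator $\theta\hat H_{\rm in}-\Phi^*(\hat H_{\rm out})$, in symmetric ordering, is positive definite. Then every finite-energy state satisfies the relative-entropy bound
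$$S(\Phi\hat\rho\,\|\,\Phi\hat\sigma)\le\theta\,S(\hat\rho\,\|\,\hat\sigma).$$

We need this for noisy channels and without strict positivity. Let $\Gamma_\rho$ denote the correlation matrix with entries $\langle\hat a_j^\dagger\hat a_i\rangle$. For a matrix $\Gamma>0$, the Gaussian state $\hat\sigma_\Gamma\propto\exp[-\hat{\mathbf a}^\dagger g'(\Gamma)\hat{\mathbf a}]$ has correlation matrix $\Gamma$ and entropy $\operatorname{Tr}g(\Gamma)$. Consequently,
$$
S(\hat\rho\,\|\,\hat\sigma_\Gamma)=\operatorname{Tr}g(\Gamma)-S(\hat\rho)+\operatorname{Tr}\big[g'(\Gamma)(\Gamma_\rho-\Gamma)\big]. \tag{26}
$$

**Inequality 3** — Let $\Psi$ be a multi-mode phase-insensitive Gaussian channel with transfer matrix $Y$, acting as $\Gamma\mapsto\Gamma'=Y\Gamma Y^\dagger+\Xi$. Suppose that $\Gamma>0$, $\Gamma'>0$, $\theta>0$ and
$$\Delta:=\theta g'(\Gamma)-Y^\dagger g'(\Gamma')Y\ge0.$$
Then every finite-energy state satisfies
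$$
\theta S(\hat\rho)-S(\Psi\hat\rho)\le\theta\operatorname{Tr}g(\Gamma)-\operatorname{Tr}g(\Gamma')+\operatorname{Tr}\Delta(\Gamma_\rho-\Gamma). \tag{27}
$$

**Proof** — Write $\Psi(\hat\rho)=\Phi(\hat\rho\otimes|0\rangle\langle0|)$, with $\Phi$ as in Inequality 2. Replace the vacuum ancillas by the thermal state $\hat\sigma_{\epsilon I}$, and take $\hat\sigma_\Gamma\otimes\hat\sigma_{\epsilon I}$ as the reference state. As $\epsilon\to0$, its output tends to the faithful state $\hat\sigma_{\Gamma'}$, so the coefficients of $\hat H_{\rm out}$ converge.

Fix $\theta'>\theta$ and consider the coefficient matrix of $\theta'\hat H_{\rm in}-\Phi^*(\hat H_{\rm out})$. Its signal block converges to the real form of $\Delta+(\theta'-\theta)g'(\Gamma)>0$. Its off-diagonal blocks stay bounded. The smallest eigenvalue of its ancilla block diverges to $+\infty$, because $g'(\epsilon)\to\infty$. By the Schur complement test, the matrix is positive definite for small $\epsilon$. Inequality 2 then gives
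$$S\big(\Phi(\hat\rho\otimes\hat\sigma_{\epsilon I})\,\|\,\Phi(\hat\sigma_\Gamma\otimes\hat\sigma_{\epsilon I})\big)\le\theta' S(\hat\rho\,\|\,\hat\sigma_\Gamma).$$
Let $\epsilon\to0$, using lower semicontinuity of the relative entropy, and then let $\theta'\to\theta$. We obtain $S(\Psi\hat\rho\,\|\,\hat\sigma_{\Gamma'})\le\theta S(\hat\rho\,\|\,\hat\sigma_\Gamma)$, which is (27) by (26). ∎
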